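\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Tot}{\operatorname{\mathsf{Tot}}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Oper}{\mathsf{Oper}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\For}{\mathsf{For}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BC}{\mathsf{B}}
\newcommand{\Aop}{\mathcal{A}}
\newcommand{\Kop}{\mathcal{K}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Oop}{\mathcal{O}}
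\newcommand{\boxcirc}{\mathring{\square}}
\newcommand{\Nl}{\mathbf{N}_{\mathsf{lev}}}
\newcommand{\Dres}{\Delta^{\mathsf{res}}}
\newcommand{\pmin}{\mathsf{min}}
\newcommand{\pmax}{\mathsf{max}}
\newcommand{\fat}[1]{\lVert #1\rVert}

\title[Forests and the derivatives of the identity]{Forests, cup products and the Goodwillie derivatives of the identity in spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Clark's theorem that his homotopy-coherent operad structure on the derivatives of the identity in based spaces agrees with Ching's strict one. Sending a forest to its partition into components identifies Clark's cosimplicial pairing with a restriction of the cup product on a cosimplicial operad. A change of interval connects this cosimplicial operad to Ching's. The result is an equivalence of algebras over Clark's original coendomorphism operad, with no auxiliary operad of cuts.
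\end{abstract}

\maketitle

\section{Introduction}

By work of Johnson \cite{Joh} and Arone-Mahowald \cite{AM}, the Goodwillie derivatives $\partial_*\Id$ of the identity functor on based spaces are the Spanier-Whitehead duals of the partition poset complexes. Ching \cite{Ching-bar} described these complexes as spaces of weighted trees. They form a cooperad $\BC$, so the dual $\DD\BC$ is a model for $\partial_*\Id$ which is an operad.

Clark \cite{Clark-2} starts instead from the cosimplicial symmetric sequence $C$ dual to the chains of partitions. Splitting a chain in two gives a pairing which makes $C$ a \textit{$\boxcirc$-monoid}. By the formalism of \cite{Clark-1}, the totalization of a $\boxcirc$-monoid is an $A_\infty$-operad. More precisely, it is an algebra over a colored operad $\Aop$ which has a weak equivalence $\rho\colon\Aop\to\Oper$ to the colored operad governing strict operads. The main theorem of \cite{Clark-2} is that $\Tot C$ and $\DD\BC$ agree as $A_\infty$-operads.

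We show that the comparison can be made before totalizing. Every cosimplicial operad is a $\boxcirc$-monoid under the cup product (Lemma \ref{lem:cup}). This applies in particular to the constant cosimplicial object $\underline{\Oop}$ on an operad $\Oop$.

\begin{theorem}\label{thm:box}
Clark's pairing makes $C$ a $\boxcirc$-monoid. There are a cosimplicial operad $E$ and maps of $\boxcirc$-monoids
\[ C\longrightarrow E\longleftarrow \underline{\DD\BC} \]
whose totalizations are homotopy equivalences in every arity.
\end{theorem}

Theorems 1.1 and 1.3 of \cite{Clark-2} follow formally, in the following form.

\begin{theorem}\label{thm:main}
The model $\Tot C$ for $\partial_*\Id$ is an $\Aop$-algebra, and there are equivalences of $\Aop$-algebras
\[ \Tot C\xrightarrow{\ \sim\ }\Tot E\xleftarrow{\ \sim\ }\rho^*\DD\BC .\]
In particular, Clark's structure and Ching's agree in the sense of \cite{Clark-2} (Definition \ref{def:agree}).
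\end{theorem}

The notion of agreement in \cite{Clark-2} allows $\Aop$ and $\Oper$ to be replaced by weakly equivalent operads. Theorem \ref{thm:main} shows that no replacement is needed. The action on derived primitives \cite[Theorem 1.2]{Clark-2} is a separate result, and we do not treat it.

\subsection{Outline of the argument}
After a change of coordinates, a point of $\BC$ is a tree whose vertices carry independent labels in $[0,1]$, and cocomposition just restricts the labels. This uses nothing about $[0,1]$ except its two endpoints. Hence any space $J$ with two marked points gives a cooperad $\BC_J$. Let $H_\bullet$ be the simplicial interval and let $P_\bullet$ denote the chains of partitions. Theorem \ref{thm:box} comes from dualizing the diagram
\begin{equation}\label{eq:zigzag}
P_\bullet\xleftarrow{\ \pi\ }\BC_{H_\bullet}\longleftarrow\BC_{H_\bullet\times[0,1]}\longrightarrow\BC_{[0,1]}\cong\BC .
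\end{equation}
The unnamed arrows are induced by projections. They are maps of simplicial cooperads, and they realize to equivalences because a square deformation retracts onto its diagonal. A simplex of $\BC_{H_\bullet}$ is a chain of forests, and $\pi$ replaces each forest by its partition into components. It is an equivalence by Quillen's fiber lemma. What remains is one identity between maps of finite sets (Lemma \ref{lem:key}), which says that $\pi$ turns the Alexander-Whitney formula into the splitting of chains.

\subsection{Comparison with earlier work}
The only earlier proof of the comparison known to us is \cite[Appendix A]{Clark-2}. It transports both structures to $\BC$ along a homeomorphism with the partition complex, and then interpolates between two rules for cutting trees. For this it introduces an operad of cut heights and an operad of windowed cut systems, the latter defined by six axioms. One must then show that the axioms are closed under composition, that they define contractible spaces, and that the resulting cuts are continuous. We replace the homeomorphism by the non-injective simplicial map $\pi$, and none of these steps arises.

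Most of our ingredients are known. The cubical model $\BC_{[0,1]}$ is due to Salvatore \cite{Sal}; Ching \cite[\S 2]{Ching-duality} builds it from the simplicial interval and notes that it is isomorphic to $\BC$. Treating the interval as a variable is an idea taken from the Boardman-Vogt construction of Berger-Moerdijk \cite{BM}. The map $\pi$ is the join map from nested sets to a lattice, and its analysis by the fiber lemma follows Feichtner-M\"uller \cite{FM}. For other comparisons of trees with partitions see \cite{Fei}, \cite{Fresse}, \cite{HM}, \cite{Rob}. The cup product is the example by which McClure-Smith \cite[\S 2]{MS} motivate Batanin's box product \cite{Bat}. Using a coaugmentation to compare a totalization with a strict operad is the method of \cite[\S 8.2]{Clark-1}.

What we add is Lemma \ref{lem:key} and the zig-zag \eqref{eq:zigzag}. The lemma is analogous to the classical fact that the Cartan-Serre collapse of a cube onto a simplex respects coproducts (see \cite{KM}). We do not use the $\infty$-categorical treatments of $\partial_*\Id$ in \cite{BB}, \cite{BH}, and we make no comparison with them.

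\subsection{Conventions and notation}
Spaces are compactly generated and spectra are $S$-modules \cite{EKMM}. For a based space $K$, let $\DD K=\Map(K,S)$ be the cotensor. The functor $\DD$ sends colimits to limits and based homotopy equivalences to homotopy equivalences. By means of the pairings $\DD K\wedge\DD L\to\DD(K\wedge L)$, it sends cooperads of based spaces to operads of spectra.

Symmetric sequences are functors on nonempty finite sets $T$ and bijections. Our constructions are all natural in bijections, which accounts for equivariance. The composition product is
\[ (X\circ Y)(T)=\bigvee_{\lambda}X(\lambda)\wedge\bigwedge_{U\in\lambda}Y(U), \]
where $\lambda$ ranges over the partitions of $T$, each regarded as its set of blocks. Its unit is $I$. Composition of maps is written by juxtaposition.

Let $\Pi(T)$ be the poset of partitions of $T$, with $\lambda\leq\mu$ when $\mu$ refines $\lambda$. Its least element is $\pmin=\{T\}$ and its greatest element $\pmax$ consists of singletons. For $\lambda\leq\mu$ we write $\lambda/\mu$ for the induced partition of the set $\mu$, and $\mu|_U$ for the induced partition of a block $U\in\lambda$. We write $\lambda^\circ$ for the set of non-singleton blocks of $\lambda$.

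As in \cite{Clark-1} and \cite{Clark-2}, $\Tot X=\Map_{\Dres}(\Delta^\bullet_+,X)$ is the restricted totalization, which uses only the cofaces.

\subsection{Organization of the paper}
Section \ref{sec:two} recalls the structures to be compared, and Section \ref{sec:labels} constructs the cooperads $\BC_J$. In Section \ref{sec:proof} we study $\pi$ and prove both theorems. Appendix \ref{app:three} illustrates the maps in arity $3$.

\section{The two operad structures}\label{sec:two}

\subsection{Monoids for the box product}
We write out \cite[Definition 5.6]{Clark-1} degree by degree. A \textit{$\boxcirc$-monoid} is a cosimplicial symmetric sequence $X$ with a cosimplicial map $u\colon\underline{I}\to X$ and maps $m_{p,q}\colon X^p\circ X^q\to X^{p+q}$ such that
\begin{gather*}
d^im_{p,q}=\begin{cases} m_{p+1,q}(d^i\circ\id) & i\leq p\\ m_{p,q+1}(\id\circ d^{i-p}) & i>p,\end{cases}
\qquad
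s^im_{p,q}=\begin{cases} m_{p-1,q}(s^i\circ\id) & i<p\\ m_{p,q-1}(\id\circ s^{i-p}) & i\geq p,\end{cases}\\
m_{p+1,q}(d^{p+1}\circ\id)=m_{p,q+1}(\id\circ d^0),\\
m_{p+q,r}(m_{p,q}\circ\id)=m_{p,q+r}(\id\circ m_{q,r}),\qquad m_{0,p}(u\circ\id)=\id=m_{p,0}(\id\circ u).
\end{gather*}
The first two lines say that the $m_{p,q}$ define a cosimplicial map $m$ on the box product $X\boxcirc X$. A map of $\boxcirc$-monoids is a cosimplicial map commuting with $u$ and the $m_{p,q}$.

Let $f\colon[p]\to[p+q]$ and $b\colon[q]\to[p+q]$ be the front and back inclusions, $f(i)=i$ and $b(i)=p+i$.

\begin{lemma}\label{lem:cup}
A cosimplicial operad $X$ with composition $\xi$ is naturally a $\boxcirc$-monoid, with its given unit and with the cup product $m_{p,q}=\xi(f_*\circ b_*)$.
\end{lemma}

\begin{proof}
Cosimplicial operators commute with $\xi$ and with the unit. So both sides of each identity in the first two lines have the form $\xi(\alpha_*\circ\beta_*)$, and the ordinal maps $\alpha,\beta$ are the same on the two sides. They are $(d^if,d^ib)$ for the first identity and $(s^if,s^ib)$ for the second. For the third they are the inclusions with images $[0,p]$ and $[p+1,p+q+1]$. Both sides of the associativity identity are the threefold composition in $X^{p+q+r}$, preceded by the inclusions with images $[0,p]$, $[p,p+q]$ and $[p+q,p+q+r]$. The unit identities are those of the operad $X^p$.
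\end{proof}

\subsection{The action on the totalization}\label{sec:action}
The statement of Clark's theorem involves the following data from \cite[Propositions 5.9, 7.12, 7.16 and \S 8.1]{Clark-1}. There is a levelwise weak equivalence $\rho\colon\Aop\to\Oper$ of $\Nl$-operads ($\mathbf{N}$-colored operads with levels). The $\Oper$-algebras are the operads, and $\Aop$ acts on the totalization of any $\boxcirc$-monoid $X$. An \textit{equivalence} of algebras is a map of algebras which is a weak equivalence in each arity.

We need only the formula for the action. The $\ell$-fold box power of $X$, evaluated at $T$, has a summand $X(\gamma)$ for each chain $\gamma=(\pmin=\gamma_0\leq\dots\leq\gamma_\ell=\pmax)$ in $\Pi(T)$. This summand is built by box products and degreewise smash products from the objects $X(T_v)$, where $v=(j,U)$ with $0\leq j<\ell$ and $U\in\gamma_j$, and $T_v=\gamma_{j+1}|_U$. Let $\Delta^\gamma$ be the cosimplicial space built in the same way from copies of $\Delta^\bullet$. Up to a choice of orderings of the finite sets involved, a point of $\Oper$ is a chain $\gamma$, and a point of $\Aop$ above it is a $\Dres$-map $\varphi\colon\Delta^\bullet\to\Delta^\gamma$. This point acts by the composite
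\begin{equation}\label{eq:action}
\bigwedge_v\Tot X(T_v)\longrightarrow\Map_{\Dres}\big(\Delta^\gamma_+,X(\gamma)\big)\xrightarrow{\ \Map(\varphi,m)\ }\Tot X(T).
\end{equation}
The first arrow takes products of maps, and $m$ is the iterated multiplication (the unit if $\ell=0$).

\begin{lemma}\label{lem:formal}
$\Tot$ sends maps of $\boxcirc$-monoids to maps of $\Aop$-algebras. For an operad $\Oop$, the map $c\colon\rho^*\Oop\to\Tot\underline{\Oop}$ induced by $\Delta^\bullet\to *$ is an equivalence of $\Aop$-algebras.
\end{lemma}

\begin{proof}
Both arrows in \eqref{eq:action} are natural in $X$, which gives the first claim. For $X=\underline{\Oop}$, the object $X(\gamma)$ is constant with value $M=\bigwedge_v\Oop(T_v)$, and $m$ is operad composition along $\gamma$. The composite of $\bigwedge_v c$ with \eqref{eq:action} is adjoint to
\[ M\wedge\Delta^\bullet_+\xrightarrow{\ \id\wedge\varphi\ }M\wedge\Delta^\gamma_+\longrightarrow M\xrightarrow{\ m\ }\Oop(T), \]
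where the middle arrow collapses $\Delta^\gamma$ to a point. This is independent of $\varphi$ and is adjoint to $cm$. As $\gamma=\rho(\varphi)$, it follows that $c$ is a map of $\Aop$-algebras. Finally, $\Tot\underline{\Oop}(T)=\Map(\fat{*}_+,\Oop(T))$, where $\fat{*}$ is the fat realization of a point. This space is contractible, so $c$ is an equivalence.
\end{proof}

\begin{remark}
This proof treats one operation at a time. It does not depend on the composition law of $\Aop$, or on how the box powers are bracketed.
\end{remark}

The following is the relation called \textit{agreement through a cut refinement} in \cite[Appendix A]{Clark-2}.

\begin{definition}\label{def:agree}
An $\Aop$-algebra $Y$ and an operad $\Oop$ \textit{agree} if there exist:
\begin{enumerate}[label=(\roman*)]
\item maps of $\Nl$-operads $\Aop\xleftarrow{j}\Lop\xrightarrow{\sigma}\Kop\xleftarrow{o}\Oper$ and $r\colon\Kop\to\Oper$, with $ro=\id$, such that $j$, $r$ and $r\sigma$ are levelwise weak equivalences;
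\item a $\Kop$-algebra $Y'$ with $o^*Y'=\Oop$;
\item a zig-zag of equivalences of $\Lop$-algebras between $j^*Y$ and $\sigma^*Y'$.
\end{enumerate}
\end{definition}

We will recognize equivalences on totalizations by a standard fact. Call a simplicial based space \textit{cellular} if its terms are based CW complexes, its face maps are cellular, and its degeneracies are inclusions of subcomplexes.

\begin{lemma}\label{lem:tot}
For cellular $Z_\bullet$ there is a natural homotopy equivalence $\DD|Z_\bullet|\to\Tot\DD Z_\bullet$.
\end{lemma}

\begin{proof}
Since $\DD$ sends colimits to limits, $\Tot\DD Z_\bullet=\DD(\fat{Z_\bullet}/\fat{*})$, where $\fat{-}$ is the unbased fat realization. The map $\fat{Z_\bullet}\to|Z_\bullet|$ is a homotopy equivalence whenever the degeneracies are closed cofibrations \cite[Proposition A.1]{Segal}, and $\fat{*}$ is a contractible subcomplex. Hence $\fat{Z_\bullet}/\fat{*}\to|Z_\bullet|$ is a homotopy equivalence of based CW complexes. Now apply $\DD$.
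\end{proof}

\subsection{The partition poset complex}
Let $P(T)_\bullet$ be the based simplicial set obtained from the nerve of $\Pi(T)$ by adding a basepoint and identifying with it every chain $\lambda_0\leq\dots\leq\lambda_p$ such that $\lambda_0\neq\pmin$ or $\lambda_p\neq\pmax$. Its realization is $\Par(T)$, and $\partial_n\Id\simeq\DD\Par(\{1,\dots,n\})$ by \cite{Joh}, \cite{AM}. Put $C=\DD P_\bullet$. This is the cobar complex denoted $C(\underline{S})$ in \cite{Clark-2}.

For $\lambda\in\Pi(T)$, define
\[ \Psi^{p,q}_\lambda\colon P(T)_{p+q}\longrightarrow P(\lambda)_p\wedge\bigwedge_{U\in\lambda}P(U)_q \]
as follows. A chain $\lambda_0\leq\dots\leq\lambda_{p+q}$ goes to the basepoint if $\lambda_p\neq\lambda$, and otherwise to
\[ (\lambda_0/\lambda\leq\dots\leq\lambda_p/\lambda)\wedge\bigwedge_{U\in\lambda}(\lambda_p|_U\leq\dots\leq\lambda_{p+q}|_U). \]
Clark's pairing $m_{p,q}\colon C^p\circ C^q\to C^{p+q}$ is given on the summand $\lambda$ by the pairing of duals followed by $\DD\Psi^{p,q}_\lambda$ \cite[\S 4]{Clark-2}. The unit is the identification $C(T)^p=S$ for $|T|=1$.

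\subsection{Ching's cooperad}\label{sec:ching}
Let $V(T)$ be the set of subsets of $T$ with at least two elements. A \textit{forest} on $T$ is a subset $F\subseteq V(T)$ any two of whose members are nested or disjoint. It is a \textit{tree} if $T\in F$. The members of $F$ are the internal vertices and the elements of $T$ are the leaves. In a tree, the \textit{parent} of a vertex $A\neq T$ is the smallest vertex properly containing $A$. For a forest $F$ and a partition $\lambda$, nestedness gives:
\begin{equation}\label{eq:dichotomy}
\text{if $\lambda^\circ\subseteq F$, each $A\in F$ lies in a block of $\lambda$ or is a union of two or more blocks.}
\end{equation}

We recall the bar construction on the commutative operad from \cite[\S\S 3--4]{Ching-bar}. As in \cite{Clark-2}, we record edge lengths through the heights of vertices. For $|T|=1$, $\BC(T)=S^0$. For $|T|\geq2$, consider pairs $(F,h)$ in which $F$ is a tree and $h\colon F\to[0,1]$ is a \textit{height function}, meaning that $h(A')\leq h(A)$ when $A\subseteq A'$. Write $h^-(A)$ for the height of the parent of $A$, with $h^-(T)=0$. Then $\BC(T)$ is the quotient of the space of such pairs by two rules. A vertex $A\neq T$ with $h(A)=h^-(A)$ may be deleted. The pair is the basepoint if $h(T)=0$ or $h$ takes the value $1$.

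The cocomposition $\BC(T)\to\BC(\lambda)\wedge\bigwedge_{U\in\lambda}\BC(U)$ sends a non-basepoint $(F,h)$ to the basepoint unless $\lambda^\circ\subseteq F$. In that case it divides $F$ according to \eqref{eq:dichotomy}. The unions of two or more blocks give the point of $\BC(\lambda)$, with heights unchanged. The vertices inside $U\in\lambda^\circ$ give the point of $\BC(U)$, with heights rescaled by the increasing affine bijection $[h^-(U),1]\to[0,1]$. Ching's operad is $\DD\BC$ \cite[Corollary 8.8, Remark 8.9]{Ching-bar}.

\section{Forests labelled by a bipointed space}\label{sec:labels}

A \textit{bipointed space} is a space $J$ with two distinct marked points $0$ and $1$. Maps and homotopies are required to preserve both points. A product of bipointed spaces is marked by $(0,0)$ and $(1,1)$.

\begin{definition}\label{def:BJ}
Let $W_J(T)\subseteq J^{V(T)}$ be the space of functions $x$ whose support $\{A : x(A)\neq0\}$ is a forest. Call $x$ \textit{trivial} if it takes the value $1$, or if $|T|\geq2$ and $x(T)=0$. Let $\BC_J(T)$ be the quotient of $W_J(T)_+$ in which the trivial functions are identified with the basepoint. Thus $\BC_J(T)=S^0$ for $|T|=1$.

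For $\lambda\in\Pi(T)$, define $x/\lambda\in W_J(\lambda)$ by $(x/\lambda)(A)=x(\bigcup A)$, and let $x|_U\in W_J(U)$ be the restriction of $x$ to $V(U)$. Put
\[ \delta_\lambda(x)=x/\lambda\wedge\bigwedge_{U\in\lambda}x|_U\ \in\ \BC_J(\lambda)\wedge\bigwedge_{U\in\lambda}\BC_J(U). \]
\end{definition}

\begin{proposition}\label{prop:BJ}
The maps $\delta_\lambda$ make $\BC_J$ a cooperad of based spaces, naturally in $J$. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item a bipointed homotopy equivalence $J\to J'$ induces based homotopy equivalences $\BC_J(T)\to\BC_{J'}(T)$;
\item for a simplicial bipointed space $J_\bullet$ there is a natural homeomorphism $|\BC_{J_\bullet}(T)|\cong\BC_{|J_\bullet|}(T)$;
\item if $J$ is a finite CW complex with $0$ and $1$ among its vertices, then $\BC_J(T)$ is a based CW complex, and this construction preserves cellular maps and inclusions of subcomplexes.
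\end{enumerate}
\end{proposition}

\begin{proof}
On $W_J(T)$ the map $\delta_\lambda$ is given by coordinate projections, so it is continuous. We check that it sends a trivial $x$ to the basepoint. If $x(T)=0$, then $x/\lambda$ is trivial when $\lambda\neq\pmin$, and $x|_T$ is trivial when $\lambda=\pmin$. Suppose that $x(A)=1$. If $x(U)=0$ for some $U\in\lambda^\circ$, then $x|_U$ is trivial. Otherwise \eqref{eq:dichotomy} applies to the support of $x$, and so $x(A)$ is a value of one of the factors.

For $\lambda\leq\mu$, both iterated cocompositions send $x$ to
\[ x/\lambda\wedge\bigwedge_{U\in\lambda}(x|_U)/(\mu|_U)\wedge\bigwedge_{U'\in\mu}x|_{U'} .\]
The counit identities are $x|_T=x$ and $x/\pmax=x$. Bipointed maps and homotopies act by postcomposition, which does not enlarge supports, preserves triviality and commutes with $\delta_\lambda$. This proves naturality and (1).

Consider the closed subspaces of $J^{V(T)}$ which are products with each factor $\{0\}$, $\{1\}$ or $J$. The space $W_J(T)$ is the union of those in which the factors other than $\{0\}$ are indexed by a forest. Among these, the products having a factor $\{1\}$, or having $\{0\}$ as their $T$-factor, make up the trivial functions. Both families are finite and closed under nonempty intersection, so each union is the colimit of its family. Thus $\BC_J(T)$ is a colimit of finite powers of $J$, over a diagram whose shape does not depend on $J$. Realization preserves colimits and finite products \cite[\S 11]{May}, which gives (2). In the situation of (3) all of these products are subcomplexes of $J^{V(T)}$, and the claims follow.
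\end{proof}

The next statement is recorded in \cite[\S 2]{Ching-duality}. We include the change of coordinates.

\begin{proposition}\label{prop:cubical}
There is an isomorphism of cooperads $\kappa\colon\BC_{[0,1]}\to\BC$.
\end{proposition}

\begin{proof}
Let $|T|\geq2$. Given $x\in W_{[0,1]}(T)$, choose a tree $F$ containing its support, and define a height function on $F$ by
\begin{equation}\label{eq:heights}
1-h(A)=\prod_{A'\supseteq A}\big(1-x(A')\big).
\end{equation}
If $x(A)=0$ then $h(A)=h^-(A)$, so the class $\kappa(x)$ of $(F,h)$ does not depend on $F$. Also $h(T)=x(T)$, and $h$ takes the value $1$ exactly when $x$ does. Hence $\kappa(x)$ is the basepoint exactly when $x$ is trivial. Away from the basepoint, \eqref{eq:heights} has a unique solution supported in $F$, namely
\begin{equation}\label{eq:labels}
x(A)=\frac{h(A)-h^-(A)}{1-h^-(A)}\qquad(A\in F).
\end{equation}
Deleting a vertex with $h(A)=h^-(A)$ does not change this solution, so $\kappa$ is a bijection.

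For each tree $F$, \eqref{eq:heights} is a continuous surjection from $[0,1]^F$ to the space of height functions on $F$. (Where $h^-(A)=1$, any value of $x(A)$ will do.) Both spaces are compact Hausdorff, so this is a quotient map. Therefore $\BC_{[0,1]}(T)$ and $\BC(T)$ both carry the quotient topology from $\coprod_F[0,1]^F$, and $\kappa$ is a homeomorphism.

If $\lambda^\circ\not\subseteq F$, both cocompositions at $\lambda$ give the basepoint. Otherwise, Ching's cocomposition applies to $h(A)$ and $h^-(A)$ one and the same increasing affine map fixing $1$. This includes the case $A\in\lambda^\circ$, where $h^-(A)$ is sent to $0$. The ratio \eqref{eq:labels} is unchanged by such a map. So every vertex keeps its label, as it does under $\delta_\lambda$.
\end{proof}

\section{From forests to partitions}\label{sec:proof}

\subsection{The component map}
Let $\For(T)$ be the poset of forests on $T$, ordered by reverse inclusion. For a forest $F$, let $\pi F$ be the partition of $T$ into the maximal members of $F$ and the remaining singletons. This defines an order-preserving map $\pi\colon\For(T)\to\Pi(T)$.

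Let $H_p$ be the set of sequences $e_0\geq\dots\geq e_p$ in $\{0,1\}$, marked by the constant sequences $0$ and $1$. Deleting and repeating entries makes $H_\bullet$ a simplicial interval, with $|H_\bullet|\cong[0,1]$ as bipointed spaces. A function $x\in W_{H_p}(T)$ is the same as a chain of forests
\[ F_0\supseteq\dots\supseteq F_p,\qquad F_i=\{A : x(A)_i=1\}, \]
so $W_{H_\bullet}(T)$ is the nerve of $\For(T)$. The function $x$ takes the value $1$ exactly when $F_p\neq\emptyset$, that is, when $\pi F_p\neq\pmax$. For $|T|\geq2$, we have $x(T)=0$ exactly when $T\notin F_0$, that is, when $\pi F_0\neq\pmin$. The trivial chains are therefore precisely those which $\pi$ sends to the basepoint of $P(T)_\bullet$, and we obtain a simplicial map
\[ \pi\colon\BC_{H_\bullet}(T)\longrightarrow P(T)_\bullet .\]

\begin{lemma}\label{lem:quillen}
This map is surjective, and its realization is a based homotopy equivalence.
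\end{lemma}

\begin{proof}
A chain $\lambda_0\leq\dots\leq\lambda_p$ is the image of the chain of forests $F_i=\lambda_i^\circ\cup\dots\cup\lambda_p^\circ$.

Quillen's fiber lemma \cite[Proposition 1.6]{Quillen} states that a map of posets $g\colon R\to Q$ is a homotopy equivalence if $g^{-1}(Q_{\geq\lambda})$ is contractible for every $\lambda\in Q$. We apply it to $\pi\colon\pi^{-1}Q\to Q$, for an arbitrary subposet $Q\subseteq\Pi(T)$. Let $\lambda\in Q$. If $\pi F\geq\lambda$, each member of $F$ lies in a block of $\lambda$, so $F\cup\lambda^\circ$ is a forest with image $\lambda$. The inclusions
\[ F\subseteq F\cup\lambda^\circ\supseteq\lambda^\circ \]
give homotopies from the identity of $\pi^{-1}(Q_{\geq\lambda})$ to a constant map. Hence $\pi^{-1}Q\to Q$ is a homotopy equivalence.

Put $Q'=\Pi(T)\smallsetminus\{\pmin\}$ and $Q''=\Pi(T)\smallsetminus\{\pmax\}$. Then $P(T)_\bullet$ is the nerve of $\Pi(T)$ modulo the union of the nerves of $Q'$ and $Q''$, and $\BC_{H_\bullet}(T)$ is formed in the same way from the preimages of these posets. Take $Q$ to be $\Pi(T)$, $Q'$, $Q''$ and $Q'\cap Q''$ in turn. The gluing lemma for CW complexes shows that $\pi$ is a homotopy equivalence on the unions, and then on the quotients.
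\end{proof}

By Proposition \ref{prop:BJ}, $\DD\BC_{H_\bullet}$ is a cosimplicial operad. Its cup product is dual to the maps
\[ \delta^{p,q}_\lambda\colon\BC_{H_{p+q}}(T)\longrightarrow\BC_{H_p}(\lambda)\wedge\bigwedge_{U\in\lambda}\BC_{H_q}(U) \]
which apply $\delta_\lambda$, and then take the front $p$-face of the first factor and the back $q$-face of every other factor.

\begin{lemma}\label{lem:key}
For all $\lambda\in\Pi(T)$ and $p,q\geq0$ we have $\big(\pi\wedge\bigwedge_{U}\pi\big)\,\delta^{p,q}_\lambda=\Psi^{p,q}_\lambda\,\pi$.
\end{lemma}

\begin{proof}
For a forest $F$, write $F/\lambda=\{A\in V(\lambda):\bigcup A\in F\}$ and $F|_U=F\cap V(U)$. The map $\delta^{p,q}_\lambda$ sends $F_0\supseteq\dots\supseteq F_{p+q}$ to
\[ (F_0/\lambda\supseteq\dots\supseteq F_p/\lambda)\wedge\bigwedge_{U\in\lambda}(F_p|_U\supseteq\dots\supseteq F_{p+q}|_U). \]
The first factor is trivial unless $F_p/\lambda=\emptyset$, and one of the others is trivial unless $\lambda^\circ\subseteq F_p$. By \eqref{eq:dichotomy}, these two conditions together imply $\pi F_p=\lambda$. So if $\pi F_p\neq\lambda$, both sides of the identity give the basepoint.

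Suppose that $\pi F_p=\lambda$. For $i\leq p$ we have $\lambda^\circ\subseteq F_p\subseteq F_i$. By \eqref{eq:dichotomy}, the blocks of $\pi F_i$ are the sets $\bigcup A$ for $A$ maximal in $F_i/\lambda$, together with the blocks of $\lambda$ which these do not cover. Thus $\pi(F_i/\lambda)=(\pi F_i)/\lambda$. For $i\geq p$, each member of $F_i\subseteq F_p$ lies in a block of $\lambda$, so $\pi(F_i|_U)=(\pi F_i)|_U$. These are the entries in the definition of $\Psi^{p,q}_\lambda$.
\end{proof}

\begin{corollary}\label{cor:sub}
$C$ is a $\boxcirc$-monoid, and $\DD\pi\colon C\to\DD\BC_{H_\bullet}$ is a map of $\boxcirc$-monoids.
\end{corollary}

\begin{proof}
The map $\DD\pi$ is cosimplicial. It commutes with the pairings by Lemma \ref{lem:key}, and with the units because it is the identity in arity $1$. In each degree and arity $\pi$ is a surjection of finite based sets, so $\DD\pi$ is a split monomorphism of spectra. The $\boxcirc$-monoid identities hold in $\DD\BC_{H_\bullet}$ by Lemma \ref{lem:cup}, and therefore hold in $C$.
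\end{proof}

\subsection{Proofs of the main theorems}
It remains to dualize \eqref{eq:zigzag} and totalize.

\begin{proof}[Proof of Theorem \ref{thm:box}]
Regard $[0,1]$ as a constant simplicial bipointed space, and put
\[ E=\DD\BC_{H_\bullet\times[0,1]} .\]
By Propositions \ref{prop:BJ} and \ref{prop:cubical}, the two projections induce maps of cosimplicial operads $\DD\BC_{H_\bullet}\to E\leftarrow\underline{\DD\BC}$. These are maps of $\boxcirc$-monoids by Lemma \ref{lem:cup}. Composing the first with the map of Corollary \ref{cor:sub} gives $C\to E\leftarrow\underline{\DD\BC}$.

The simplicial spaces in \eqref{eq:zigzag} are cellular in each arity, by Proposition \ref{prop:BJ}(3). By Lemma \ref{lem:tot}, it suffices to show that the maps in \eqref{eq:zigzag} realize to based homotopy equivalences. For $\pi$ this is Lemma \ref{lem:quillen}. By Proposition \ref{prop:BJ}(2), the other two realize to the maps $\BC_{[0,1]^2}\to\BC_{[0,1]}$ induced by the projections of the square. Each projection has the diagonal as a homotopy inverse, through a straight-line homotopy which fixes $(0,0)$ and $(1,1)$. Proposition \ref{prop:BJ}(1) completes the proof.
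\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:tot} gives $\Tot C\simeq\DD\Par\simeq\partial_*\Id$. Since $C$ is a $\boxcirc$-monoid, $\Tot C$ is an $\Aop$-algebra (\S\ref{sec:action}). Theorem \ref{thm:box} and Lemma \ref{lem:formal} give equivalences of $\Aop$-algebras
\[ \Tot C\longrightarrow\Tot E\longleftarrow\Tot\underline{\DD\BC}\xleftarrow{\ c\ }\rho^*\DD\BC .\]
In Definition \ref{def:agree}, take $\Lop=\Aop$, $\Kop=\Oper$, $\sigma=\rho$ and $Y'=\DD\BC$, and let $j$, $o$ and $r$ be identities.
\end{proof}

\appendix

\section{The maps in arity 3}\label{app:three}

This example is not used above. Let $T=\{1,2,3\}$, $U=\{1,2\}$ and $\lambda=\{U,\{3\}\}$. The tree $\{T,U\}$ contributes a square to $\BC_{[0,1]}(T)$, with coordinates $y=x(T)$ and $z=x(U)$. The isomorphism $\kappa$ places the two vertices at heights $y$ and $y+z-yz$. On the square, Ching's cocomposition at $\lambda$ is $(y,z)\mapsto y\wedge z\in S^1\wedge S^1$.

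In $\BC_{H_\bullet}(T)$ the square is divided into the triangles $y\leq z$ and $y\geq z$, which are the chains
\[ \{T,U\}\supset\{U\}\supset\emptyset\qquad\text{and}\qquad\{T,U\}\supset\{T\}\supset\emptyset .\]
The map $\delta^{1,1}_\lambda$ sends the first to the smash product of the two nondegenerate $1$-simplices, and sends the second to the basepoint. The map $\pi$ carries the first onto the triangle $\pmin<\lambda<\pmax$ of $\Par(T)$, and flattens the second onto the edge $\pmin<\pmax$. So the triangle which $\pi$ collapses is the one which the cup product ignores.

\end{document}
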